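\documentclass[a4paper,reqno]{amsart}

\usepackage{amssymb,enumerate}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\supp}{\mathrm{supp\,}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dH}{\dim_{H}}
\newcommand{\dM}{\overline{\dim}_{M}}
\newcommand{\one}{\mathbf{1}}

\title[Schr\"odinger convergence along restricted directions]{The critical regularity for Schr\"odinger convergence along restricted directions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study almost everywhere convergence for the Schr\"odinger equation in dimensions $n\ge2$, when the limit is taken along all lines with velocity in a compact set of Hausdorff and Minkowski dimension $\beta$. We express the critical Sobolev exponent through the Fourier decay rate of $(n-\beta)$--dimensional measures over the paraboloid. It equals $\beta/2$ when $\beta\ge n/2$, and it equals $\max\{\frac{2+\beta}{6},\frac\beta2\}$ in the plane.
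\end{abstract}

\maketitle

\section{Introduction}

Let $u$ solve $i\partial_t u+\Delta u=0$ on $\R^{n+1}$ with $u(\cdot,0)=u_0$, and let $\Theta\subset\R^n$ be a nonempty compact set. The problem of convergence along restricted directions asks for which $s\ge0$ we have
\begin{equation}\label{problem}
\lim_{t\to0^+}\,\sup_{\theta\in\Theta}\,|u(x+t\theta,t)-u_0(x)|=0
\quad\text{for a.e. } x\in\R^n,\quad\text{for all } u_0\in H^s(\R^n).
\end{equation}
We write $s(\Theta)$ for the infimum of these exponents, and $\dH$ and $\dM$ for Hausdorff and upper Minkowski dimension.

The two extreme cases are understood. If $\Theta=\{0\}$, this is Carleson's problem \cite{Carl}, and $s(\Theta)=\frac{n}{2(n+1)}$ by the work of Bourgain \cite{Bou}, Du, Guth and Li \cite{DGL}, and Du and Zhang \cite{DZ}. If $\Theta$ is a ball, the approach is nontangential, and Sj\"ogren and Sj\"olin \cite{SS} showed that $s(\Theta)=n/2$. The intermediate problem was introduced by Cho, Lee and Vargas \cite{CLV}, who proved that $s(\Theta)\le(1+\dM\Theta)/4$ when $n=1$; see also \cite{Shi}. Li, Wang and Yan \cite{LWY} obtained
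$$s(\Theta)\le\frac{1+\dM\Theta}{3}$$
when $n=2$, and Minguill\'on \cite{Min} has given sufficient conditions in all dimensions. For $n\ge2$, the critical exponent does not seem to have been identified between the two extremes.

Here we identify it in the plane.

\begin{corollary}\label{plane}
Let $n=2$ and suppose that $\dH\Theta=\dM\Theta=\beta$. Then
$$s(\Theta)=\max\Big\{\frac{2+\beta}{6},\frac{\beta}{2}\Big\}.$$
\end{corollary}

The upper bound uses only that $\dM\Theta=\beta$, so this is also the optimal sufficient condition in terms of the Minkowski dimension, up to the endpoint.

To give \eqref{problem} a pointwise meaning, we fix a smooth function $\chi$, equal to one on $B(0,1)$ and supported in $B(0,2)$, and set
\begin{equation}\label{solution}
u(x,t)=\lim_{N\to\infty}\int_{\R^n}\chi(2^{-N}\xi)\,\widehat{u}_0(\xi)\,e^{2\pi ix\cdot\xi-4\pi^2it|\xi|^2}\,d\xi .
\end{equation}
The existence of this limit at the relevant points is part of the assertion \eqref{problem}. For a measure $\mu$ on $\R^{n+1}$, let
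$$c_\alpha(\mu)=\sup_{z,\rho}\frac{|\mu|(B(z,\rho))}{\rho^{\alpha}},\qquad
\Sigma_\mu(R)=\int_{|\xi|\le1}\big|\widehat\mu(R\xi,R|\xi|^2)\big|^2\,d\xi .$$
The decay rate $\kappa_n(\alpha)$ is the supremum of the numbers $\kappa$ such that $\Sigma_\mu(R)=O(R^{-\kappa})$ as $R\to\infty$, for each compactly supported probability measure with $c_\alpha(\mu)<\infty$. We put
$$s_n(\beta)=\frac{n-\kappa_n(n-\beta)}{2},\qquad 0\le\beta\le n.$$
Corollary~\ref{plane} comes from the following theorem.

\begin{theorem}\label{main}
Let $n\ge2$. Then
$$s_n(\dH\Theta)\le s(\Theta)\le s_n(\dM\Theta).$$
Moreover, if $0\le s<s_n(\dH\Theta)$, there is a datum $u_0\in H^s(\R^n)$ whose solution is continuous on $\R^n\times(0,\infty)$ and satisfies
\begin{equation}\label{blowup}
\limsup_{t\to0^+}\,\sup_{\theta\in\Theta}|u(x+t\theta,t)|=\infty\quad\text{for a.e. }x\in\R^n.
\end{equation}
\end{theorem}

Thus, when the two dimensions agree, the exponent does not depend on the curvature or the arithmetic structure of $\Theta$. To turn the theorem into numbers, we use three known estimates:
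\begin{align}
\kappa_n(\alpha)&\ge\min\{\alpha,n/2\}, && 0\le\alpha\le n,\label{k1}\\
\kappa_n(\alpha)&\ge n\alpha/(n+1), && 0\le\alpha\le n,\label{k2}\\
\kappa_2(\alpha)&\ge(\alpha+2)/3, && 1<\alpha<2.\label{k3}
\end{align}
The first follows from the Fourier decay of surface measure, as in Mattila \cite{Mat2}, and the second is due to Du and Zhang \cite{DZ}. The third is the sharp bound of the recent preprint \cite{P3}. We use it as a black box, and only for the upper bound in Corollary~\ref{plane} when $0<\beta<1$.

\begin{theorem}\label{explicit}
Let $n\ge2$ and $\beta=\dM\Theta$.
\begin{enumerate}[\upshape(i)]
\item If $\beta\ge n/2$, then $s(\Theta)=\beta/2$.
\item If $\dH\Theta=\beta\le n/2$, then
$$\frac{n+(n-1)\beta}{2(n+1)}\le s(\Theta)\le\min\Big\{\frac{n+n\beta}{2(n+1)},\frac n4\Big\}.$$
\item We have $s(\Theta)=\frac{n}{2(n+1)}$ if and only if $\beta=0$.
\item If $n\ge4$, then $s(\Theta)$ is not a function of $\beta$. Indeed, a line segment $\Theta_1$ and a certain countable set $\Theta_0$ of Minkowski dimension one satisfy
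$$s(\Theta_0)\le\frac{n}{2(n+1)}+\frac{n}{2(n+2)}<1-\frac1n\le s(\Theta_1).$$
\end{enumerate}
\end{theorem}

We do not compute $s(\Theta)$ when $n\ge3$ and $0<\beta<n/2$. For sets whose two dimensions agree, Theorem~\ref{main} shows that this is the same problem as computing $\kappa_n(n-\beta)$. When the dimensions differ and $0<\beta<n/2$ we obtain only bounds, and we do not consider the endpoint $s=s(\Theta)$.

A wave of frequency $R$ crosses the unit ball in a time of order $1/R$. During such an interval, placed at time $t$, the approach region is essentially a cylinder with base $x+t\Theta$. If one point is selected from each cylinder, then Lebesgue measure in $x$ is carried to an $(n-\beta)$--dimensional measure in space-time. This gives the sufficient condition.

For the necessary condition, we start with a wave that is large on an $(n-\beta)$--dimensional set, and we need most of the cylinders to meet this set. The obstacle is that $\Theta$ is prescribed and may be badly aligned with it. We therefore give the wave a random velocity, a random orientation and a random time of arrival, the last of which dilates $\Theta$. Luc\`a and Rogers \cite{LR1} averaged over velocities to spread out a lattice of constructive interference, and Harris \cite{Har} used Galilean transformations of general measures to compare Fourier decay with maximal estimates. Averaging over rotations and dilations goes back to the intersection theorems of Kahane \cite{Kah} and Mattila \cite{Mat1}.

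\section{The spreading lemma}

We write $B_D$ for the closed ball in $\R^n$ of radius $D$ about the origin, and fix $A\ge2$ with $\Theta\subset B_A$. Given $0<a\le1/4$, let $\omega=(v,g,t)$ be uniformly distributed in
$$\{v\in\R^n:4\le|v|\le6\}\times O(n)\times[a,2a],$$
and define the linear map $\pi_\omega:\R^{n+1}\times\R^n\to\R^n$ by
$$\pi_\omega(x,\tau,\theta)=g(x+\tau v)-t\theta .$$
The lemma says that one of these maps spreads an $n$--dimensional product measure almost evenly at scale $1/R$.\footnote{The notation $X\lesssim Y$ means that $X\le CY$ with $C$ independent of $R$ and of the functions and measures being estimated, and $X\simeq Y$ means that $X\lesssim Y\lesssim X$.}

\begin{lemma}\label{spread}
Let $R\ge2$. Let $\mu$ and $\nu$ be probability measures on $B(0,A)\subset\R^{n+1}$ and on $\Theta$, respectively, such that
\begin{equation}\label{product}
\mu(B(z,\rho))\,\nu(B(\theta,\rho))\le K\rho^n\quad\text{for all } z,\ \theta\text{ and }\rho\ge1/R.
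\end{equation}
Then there is an $\omega$ for which the function
$$F_\omega(y)=R^n\,(\mu\times\nu)\big\{p:|\pi_\omega(p)-y|\le A^2/R\big\}$$
satisfies $\|F_\omega\|_2^2\lesssim a^{-n}K\log R$.
\end{lemma}

\begin{proof}
We first show that, for $q=(x,\tau,\theta)\ne0$ and $\delta>0$,
\begin{equation}\label{transversal}
\mathbb P\big(|\pi_\omega(q)|\le\delta\big)\lesssim a^{-n}(\delta/|q|)^n .
\end{equation}
We may assume that $|q|\ge4\delta$ and that the event is nonempty. In that case $|x|\le6|\tau|+|\theta|+\delta$, and so $\max\{|\tau|,|\theta|\}\ge|q|/12$.

If $|\tau|\ge|q|/12$, we fix $g$ and $t$. The event confines $v$ to a ball of radius $\delta/|\tau|$, which gives \eqref{transversal}. If $|\theta|\ge|q|/12$, we fix $v$. The event now confines $tg^{-1}\theta$ to a ball of radius $\delta$. This random vector has uniformly distributed direction, and its length is independent and uniform in $[a|\theta|,2a|\theta|]$. Its density is therefore $O((a|\theta|)^{-n})$, and \eqref{transversal} follows again.

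Expanding the square and integrating in $y$, we find that
$$\|F_\omega\|_2^2\lesssim R^n\,(\mu\times\nu)^2\big\{(p,p'):|\pi_\omega(p-p')|\le2A^2/R\big\}.$$
By Fubini's theorem and \eqref{transversal},
$$\mathbb E\,\|F_\omega\|_2^2\lesssim a^{-n}\iint\frac{d(\mu\times\nu)(p)\,d(\mu\times\nu)(p')}{\max\{|p-p'|,1/R\}^{n}} .$$
By \eqref{product}, the region $|p-p'|<1/R$ contributes $O(K)$ to the integral, as does each of the $O(\log R)$ remaining dyadic ranges of $|p-p'|$. It remains to choose an $\omega$ for which $\|F_\omega\|_2^2$ is at most its mean.
\end{proof}

\section{Proof of Theorem~\ref{main}}

We write $e(b)=e^{2\pi ib}$ and rescale time by setting
$$T_Rf(x,\tau)=e^{i\frac{\tau}{2\pi R}\Delta}f(x)=\int_{\R^n}\widehat f(\xi)\,e\big(x\cdot\xi-\tau|\xi|^2/R\big)\,d\xi .$$
For any finite complex measure $\mu$, Fubini's theorem and duality give
\begin{equation}\label{duality}
\sup\Big\{\Big|\int T_Rf\,d\mu\Big|^2:\|f\|_2=1,\ \supp\widehat f\subset B_R\Big\}=R^n\,\Sigma_\mu(R).
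\end{equation}

We will also need two standard localization estimates. Let $0\le\psi\le1$ be smooth and supported in $\{1/16\le|\xi|\le8\}$, and let $P_R$ be the multiplier with symbol $\psi(\xi/R)$. If $|x|\ge32|\tau|$ or $|x|\le|\tau|/16$, then $|x-2\tau\xi|\gtrsim|x|+|\tau|$ on the support of $\psi$. Integrating by parts, the convolution kernel of $T_RP_R$ is $O\big(R^n(R|x|+R|\tau|)^{-N}\big)$ there, for every $N$. Thus, for fixed $D\ge1$, the Cauchy--Schwarz inequality yields
\begin{align}
|T_RP_R(\one_{\R^n\setminus B_{40D}}h)(x,\tau)|&\lesssim R^{-N}\|h\|_2, && |x|\le D,\quad|\tau|\le D,\label{far}\\
|T_RP_R(\one_{B_{40D}}h)(x,\tau)|&\lesssim (R|\tau|)^{-N}\|h\|_2, && |x|\le40D,\quad|\tau|\ge1280D.\label{late}
\end{align}

We begin with the necessary condition, in a form that can be reused in the next section.

\begin{proposition}\label{criterion}
Suppose that, for arbitrarily large $R$, there are $\mu$, $\nu$ and $K$ as in Lemma~\ref{spread}, and a function $f$ with $\|f\|_2=1$ and $\supp\widehat f\subset B_R$, such that
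$$\int|T_Rf|\,d\mu\gtrsim K^{1/2}R^{\sigma}.$$
Then for each $0\le s<\sigma$ there is a datum $u_0\in H^s(\R^n)$ whose solution is continuous for $t>0$ and satisfies \eqref{blowup}. In particular, $s(\Theta)\ge\sigma$.
\end{proposition}

\begin{proof}
Fix $s<\sigma'<\sigma$. For each $j\ge1$ we construct a wave that arrives at a time comparable to $a=4^{-j}$. Implicit constants may depend on $j$, and $R$ will be chosen large in terms of $j$.

We have $T_Rf(\cdot,\tau)=T_Rf(\cdot,\tau)*R^n\phi(R\,\cdot)$ for a fixed Schwartz function $\phi$, and $|\phi|\lesssim(1+|\cdot|)^{-n-1}*\one_{B_1}$. After replacing $f$ by a suitable translate, we therefore have
\begin{equation}\label{smeared}
R^n\int\!\!\int_{|y|\le1/R}|T_Rf(x+y,\tau)|\,dy\,d\mu(x,\tau)\gtrsim K^{1/2}R^\sigma .
\end{equation}
Take $\omega=(v,g,t_j)$ from Lemma~\ref{spread}, and define $h$ by $h(gx)=e(Rv\cdot x/2)f(x)$. Then $\|h\|_2=1$, the support of $\widehat h$ lies in $\{R\le|\xi|\le4R\}$, and
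$$|T_Rh(g(x+\tau v),\tau)|=|T_Rf(x,\tau)|.$$
Consider the translation-invariant maximal operator
$$Mh(x)=\sup_{|\tau|\le A,\ \theta\in\Theta}\Big|T_Rh\Big(x+\big(t_j+\tfrac{\tau}{2\pi R}\big)\theta,\tau\Big)\Big|.$$
For $|\tau|\le A$ and $\theta\in\Theta$ we have
$$|T_Rf(x+y,\tau)|\le Mh\Big(\pi_\omega(x,\tau,\theta)+gy-\tfrac{\tau\theta}{2\pi R}\Big),$$
and $|gy-\frac{\tau\theta}{2\pi R}|\le A^2/R$ when $|y|\le1/R$. We insert this into \eqref{smeared} and integrate with respect to $\nu$. As $F_\omega$ is supported in $B_{10A}$ for large $R$, we obtain
$$K^{1/2}R^\sigma\lesssim\int Mh\cdot F_\omega\lesssim(K\log R)^{1/2}\|Mh\|_{L^2(B_{10A})}.$$
Now $Mh\lesssim R^{n/2}$, and the values of $Mh$ below one contribute only $O(1)$ to this norm. By dyadic pigeonholing, there is a $V\ge1$ such that
$$E=\{x\in B_{10A}:Mh(x)>V\}\quad\text{satisfies}\quad V^2|E|\ge R^{2\sigma'}.$$

Next we enlarge $E$ by random translations, as in Stein \cite{St}. Let $\eta=2^{-j}/(6|B_j|+6)$. Choose $y_1,\dots,y_J$ uniformly in $B_{j+10A}$ and $c_1,\dots,c_J$ uniformly in the complex unit disc, all independently, and set
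$$H=(3J)^{-1/2}\sum_{i=1}^Jc_i\,h(\cdot-y_i).$$
Then $\mathbb E\|H\|_2^2\le1/3$. Each $x\in B_j$ belongs to $E+y_i$ with probability $|E|/|B_{j+10A}|$. We can thus take $J\simeq1/|E|$ so that $x$ belongs to none of these sets with probability at most $\eta$. If $x\in E+y_i$, we fix $\tau$ and $\theta$ witnessing that $Mh(x-y_i)>V$, and condition on all the coefficients other than $c_i$. The inequality
$$MH(x)\le\eta V(3J)^{-1/2}$$
then confines $c_i$ to a disc of radius $\eta$. Altogether, this inequality holds with probability at most $2\eta$ for each $x\in B_j$. By Fubini's theorem and Markov's inequality, there is a realization of $H$ and a set $G_j\subset B_j$ such that
$$\|H\|_2\le1,\qquad|B_j\setminus G_j|\le2^{-j},\qquad MH\gtrsim R^{\sigma'}\ \text{ on }G_j .$$

Finally, take $\psi=1$ on $\{1\le|\xi|\le4\}$ and $D=j+A$, and define
$$f_j=2^{-j}R^{-s}e^{-it_j\Delta}P_R(\one_{B_{40D}}H),\qquad u_j(\cdot,t)=e^{it\Delta}f_j .$$
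Then $\|f_j\|_{H^s}\le C2^{-j}$ with $C$ independent of $j$. The intervals $I_j=(\frac34\cdot4^{-j},3\cdot4^{-j})$ are disjoint, and $t_j$ is at distance at least $4^{-j-1}$ from the complement of $I_j$. Since $P_RH=H$, the estimates \eqref{far} and \eqref{late} show that, when $R$ is large enough,
\begin{align}
\sup_{t\in I_j,\ \theta\in\Theta}|u_j(x+t\theta,t)|&\ge j, && x\in G_j,\label{big}\\
|u_j(x,t)|&\le2^{-j}, && |x|\le j+A,\quad t\notin I_j.\label{small}
\end{align}

Set $u_0=\sum_jf_j\in H^s$. By \eqref{small}, the series $\sum_ju_j$ converges locally uniformly on $\R^n\times(0,\infty)$, so its sum is continuous. The estimate \eqref{late} is uniform under the insertion of the cutoffs $\chi(2^{-N}\xi)$, so we can arrange the same for \eqref{small}. By dominated convergence, the sum then agrees with \eqref{solution} at every point with $t>0$.

By the Borel--Cantelli lemma, almost every $x$ lies in $G_j$ for all large $j$. For such $x$ and $j$, \eqref{big} and \eqref{small} give
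$$\sup_{t\in I_j,\ \theta\in\Theta}|u(x+t\theta,t)|\ge j-1-\sum_{i<|x|}\|u_i\|_\infty .$$
The last sum is finite and independent of $j$, and so \eqref{blowup} holds.
\end{proof}

To obtain the lower bound in Theorem~\ref{main}, let $\beta=\dH\Theta$, $\kappa>\kappa_n(n-\beta)$ and $\varepsilon>0$. There is a compactly supported probability measure $\mu$ with $c_{n-\beta}(\mu)<\infty$ and $\Sigma_\mu(R)\ge R^{-\kappa}$ for arbitrarily large $R$. We enlarge $A$ so that $B(0,A)$ contains its support. Frostman's lemma provides a probability measure $\nu$ on $\Theta$ with
\begin{equation}\label{frostman}
\nu(B(\theta,\rho))\lesssim R^\varepsilon\rho^\beta,\qquad\rho\ge1/R;
\end{equation}
if $\beta=0$, any probability measure will do. Thus \eqref{product} holds with $K\simeq R^\varepsilon$. By \eqref{duality}, Proposition~\ref{criterion} applies with $\sigma=(n-\kappa-\varepsilon)/2$, which can be taken arbitrarily close to $s_n(\beta)$.

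We turn to the sufficient condition. For a nonempty compact set $Y\subset B_A$, let $\mathcal N(Y,\rho)$ be the least number of balls of radius $\rho$ that cover $Y$, and define
$$M_Yf(x)=\sup_{y\in Y,\ 0\le\tau\le1}|T_Rf(x+y,\tau)|.$$
Choose measurable functions $y(x)$ and $\tau(x)$ at which at least half of the supremum is attained, and let $\mu_Y$ be the image of Lebesgue measure on $B_1$ under $x\mapsto(x+y(x),\tau(x))$. If $x+y(x)$ lies in a ball $B$, then $x\in B-Y$. Hence
\begin{equation}\label{linearized}
\|M_Yf\|_{L^p(B_1)}\le2\|T_Rf\|_{L^p(\mu_Y)},\qquad\mu_Y(B(z,\rho))\lesssim\rho^n\mathcal N(Y,\rho).
\end{equation}

\begin{lemma}\label{window}
Let $0\le\beta\le n$ and $\sigma>s_n(\beta)$, and suppose that $\mathcal N(Y,\rho)\le K\rho^{-\beta}$ for $1/R\le\rho\le1$. Then
$$\|M_Yf\|_{L^2(B_1)}\lesssim KR^\sigma\|f\|_2\quad\text{whenever }\supp\widehat f\subset B_R .$$
\end{lemma}

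\begin{proof}
Let $\alpha=n-\beta$, and choose $\kappa<\kappa_n(\alpha)$ with $(n-\kappa)/2<\sigma$. The complex measures on the closed ball of radius $A+3$ in $\R^{n+1}$ for which $c_\alpha$ is finite form a Banach space with norm $c_\alpha$. Each of them is a linear combination of four positive ones, so $\sup_{R\ge1}R^\kappa\Sigma_\mu(R)$ is finite for each. By the uniform boundedness principle,
\begin{equation}\label{uniform}
\Sigma_\mu(R)\lesssim R^{-\kappa}c_\alpha(\mu)^2 .
\end{equation}

Let $\varphi$ be a smooth probability density supported in $B(0,1/100)\subset\R^{n+1}$, so that $|\widehat\varphi|\ge1/2$ on $B(0,2)$. Let $\zeta$ be unimodular with $\zeta\,T_Rf=|T_Rf|$, and put $\mu=(\zeta\mu_Y)*R^{n+1}\varphi(R\,\cdot)$. By \eqref{linearized}, we have $|\mu|(B(z,\rho))\lesssim K\rho^\alpha$ for $\rho\ge1/R$, and the density of $\mu$ is $O(KR^{n+1-\alpha})$. It follows that $c_\alpha(\mu)\lesssim K$. Since $\Sigma_{\zeta\mu_Y}(R)\le4\Sigma_\mu(R)$, we deduce from \eqref{duality} and \eqref{uniform} that
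\begin{equation}\label{Lone}
\|M_Yf\|_{L^1(B_1)}\lesssim S\|f\|_2,\qquad S=KR^{(n-\kappa)/2}.
\end{equation}

To pass to $L^2$, we use Stein's argument once more. Let $\|f\|_2=1$, and suppose that $E=\{x\in B_1:M_Yf(x)>V\}$ has positive measure. Take $J=\lceil1/|E|\rceil$ independent uniform points $y_i\in B_2$ and independent random signs, and let $H=\sum_i\pm f(\cdot-y_i)$. By convexity, the average of $M_YH(x)$ over the signs is at least $\max_iM_Yf(x-y_i)$. For each $x\in B_1$, this maximum exceeds $V$ with probability at least $1-e^{-1/|B_2|}$. As $\mathbb E\|H\|_2^2=J$, applying \eqref{Lone} to $H$ gives $V\lesssim SJ^{1/2}$, that is, $V^2|E|\lesssim S^2$. Summing over dyadic $S\le V\lesssim R^{n/2}$, we get $\|M_Yf\|_{L^2(B_1)}^2\lesssim S^2\log R$, which suffices.
\end{proof}

Taking $Y=\{0\}$ and a fixed $f$ shows in particular that $s_n(\beta)\ge0$. The passage from short to long times is a version of Lee's localization lemma \cite{Lee}; see also \cite{CLV}. For an interval $I$, we write $I\Theta=\{t\theta:t\in I,\ \theta\in\Theta\}$.

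\begin{lemma}\label{glue}
Let $\sigma\ge0$, and suppose that $\|M_{I\Theta}f\|_{L^2(B_1)}\lesssim R^\sigma\|f\|_2$ whenever $R\ge2$, $\supp\widehat f\subset B_R$, and $I\subset[0,1]$ is a closed interval of length at most $1/(2\pi R)$. Then $s(\Theta)\le\sigma$.
\end{lemma}

\begin{proof}
Let $\widehat f$ be supported in $\{R/8\le|\xi|\le R/2\}$. Take $\psi$ supported in $B_1$ and equal to one on $\{1/8\le|\xi|\le1/2\}$, and let $D=A+1$. For integers $0\le k\le2\pi R$, set
$$t_k=\frac{k}{2\pi R},\qquad I_k=[t_k,t_{k+1}]\cap[0,1],\qquad S_k=\one_{B_{40D}}e^{it_k\Delta}P_R .$$
By \eqref{far}, for $x\in B_1$,
$$\sup_{t\in I_k,\ \theta\in\Theta}|e^{it\Delta}f(x+t\theta)|\le M_{I_k\Theta}(P_RS_kf)(x)+O(R^{-1})\|f\|_2 .$$
We have $\|S_k\|\le1$, so \eqref{late}, with $\psi^2$ in place of $\psi$, gives $\|S_kS_l^*\|\lesssim(1+|k-l|)^{-2}$. By Schur's test, $\sum_k\|S_kf\|_2^2\lesssim\|f\|_2^2$. Squaring, integrating and summing in $k$, we conclude that
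$$\Big\|\sup_{0\le t\le1,\ \theta\in\Theta}|e^{it\Delta}f(\cdot+t\theta)|\Big\|_{L^2(B_1)}\lesssim R^\sigma\|f\|_2 .$$

Now let $u_0\in H^s$ with $s>\sigma$. We apply this estimate to the differences of consecutive terms in \eqref{solution}, and the resulting bounds are summable. Hence, for almost every $x\in B_1$, the truncated solutions at $(x+t\theta,t)$ converge uniformly in $(t,\theta)\in[0,1]\times\Theta$. Their limit is continuous on this compact set and, for almost every $x$, it equals $u_0(x)$ when $t=0$. By translation invariance, \eqref{problem} follows.
\end{proof}

Let $\beta=\dM\Theta$ and $\varepsilon>0$. For $I$ as in Lemma~\ref{glue} and $1/R\le\rho\le1$, we have
$$\mathcal N(I\Theta,\rho)\lesssim\mathcal N(\Theta,\rho)\lesssim R^\varepsilon\rho^{-\beta}.$$
Lemmas~\ref{window} and~\ref{glue} then give $s(\Theta)\le s_n(\beta)+2\varepsilon$, and we let $\varepsilon$ tend to zero. \hfill$\Box$

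\section{Proofs of Theorem~\ref{explicit} and Corollary~\ref{plane}}

The upper bounds in (i) and (ii), and the upper bound in (iii) when $\beta=0$, follow by substituting \eqref{k1} and \eqref{k2} into Theorem~\ref{main}. All the lower bounds will come from Proposition~\ref{criterion}.

If $0\le b<\beta$, or if $b=0$, then for arbitrarily large $R$ the set $\Theta$ contains at least $R^b$ points that are $1/R$--separated. The uniform probability measure $\nu$ on these points satisfies
\begin{equation}\label{separated}
\nu(B(\theta,\rho))\lesssim\min\{1,(R\rho)^nR^{-b}\},\qquad\rho\ge1/R .
\end{equation}
Let $\mu$ be the Dirac mass at the origin, and let $\widehat f=|B_R|^{-1/2}\one_{B_R}$. Then \eqref{product} holds with $K\simeq R^{n-b}$, and $|T_Rf(0,0)|\simeq R^{n/2}$. Thus $s(\Theta)\ge b/2$, which proves (i).

For the other lower bounds we use the product of a wave packet with the lattice solution of Barcel\'o, Bennett, Carbery, Ruiz and Vilela \cite{BBCRV}. Products of this kind are due to Bourgain \cite{Bou}, Luc\`a and Rogers \cite{LR2}, and Du \cite{Du}. Let $1\le m<n$ and $1\le L\le R^{1/2}$, write $\R^n=\R^m\times\R^{n-m}$, and with $c=1/100$ define
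\begin{align*}
\Omega&=\big\{|\xi'|\le cR^{1/2}\big\}\times\Big(\big\{\xi''\in\tfrac RL\Z^{n-m}:|\xi''|\le\tfrac R2\big\}+B(0,c)\Big),\\
Z&=\big\{|x'|\le R^{-1/2}\big\}\times\big\{x''\in\tfrac LR\Z^{n-m}:|x''|\le1\big\}\times\big(\tfrac{L^2}R\Z\cap[0,1]\big).
\end{align*}
Suppose that $\xi\in\Omega$ and $(x,\tau)\in Z$. Then $x\cdot\xi$ is within $2c$ of an integer. On expanding the square, we also see that $\tau|\xi|^2/R$ is within $c+2c^2$ of an integer. So if $\widehat f=|\Omega|^{-1/2}\one_\Omega$, then
\begin{equation}\label{height}
|T_Rf|\gtrsim|\Omega|^{1/2}\simeq R^{m/4}L^{(n-m)/2}\quad\text{on }Z.
\end{equation}
Let $\mu$ be the product of the uniform probability measures on the three factors of $Z$. For $1/R\le\rho\le1$, we have $\mu(B(z,\rho))\lesssim W(R\rho)/W(R)$, where
$$W(r)=\min\{r,R^{1/2}\}^m\max\{1,r/L\}^{n-m}\max\{1,r/L^2\}.$$
Note that $W(1)=1$, and that $\log W$ is a convex function of $\log r$ on each of $[1,R^{1/2}]$ and $[R^{1/2},R]$. Therefore $\mu(B(z,\rho))\lesssim\rho^\alpha$ for all $\rho\ge1/R$, provided that
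\begin{equation}\label{two}
W(R)=R^\alpha\quad\text{and}\quad W(R^{1/2})\le R^{\alpha/2}.
\end{equation}

For (ii), take $m=1$ and $L^{n+1}=R^{1/2+\beta}$, which is allowed as $\beta\le n/2$. Then $W(R)=R^{n-\beta}$ and
$$W(R^{1/2})=\max\big\{R^{n/2}L^{1-n},\,R^{n/2-\beta}\big\}\le R^{(n-\beta)/2}.$$
The bound for the first term amounts to $(3-n)\beta\le n-1$, which holds in our range. So \eqref{two} is satisfied with $\alpha=n-\beta$. Taking $\nu$ as in \eqref{frostman}, we obtain from \eqref{height} that
$$s(\Theta)\ge\frac14+\frac{n-1}{2(n+1)}\Big(\frac12+\beta\Big)=\frac{n+(n-1)\beta}{2(n+1)} .$$

This also completes the proof of Corollary~\ref{plane}. The case $\beta\ge1$ is (i), and the case $\beta=0$ is (ii). If $0<\beta<1$, then (ii) gives $s(\Theta)\ge(2+\beta)/6$, while Theorem~\ref{main} and \eqref{k3} give the reverse inequality.

For (iii), take $b\le n/4$ and $\nu$ as in \eqref{separated}. Let $m=1$, $D=R^{b/n}$ and $L^{n+1}=R^{1/2}D^{n-1}$. Then $D\le L\le R^{1/4}$ and $W(R)=R^nD^{1-n}$. Condition \eqref{product}, with $K\simeq1$, follows from
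$$W(r)\le D^{1-n}\max\{r,D\}^n,\qquad1\le r\le R .$$
When $r\le L$, this is true because $W(r)=r$. When $r\ge L$, it is true because
$$W(r)\le r^n\max\{L^{1-n},R^{1/2}L^{-n-1}\}=r^nD^{1-n}.$$
By \eqref{height}, we conclude that
$$s(\Theta)\ge\frac{n}{2(n+1)}+\frac{(n-1)^2}{2n(n+1)}\,b .$$
We can always take $b=0$, and we can take $b>0$ when $\beta>0$. This proves (iii).

It remains to prove (iv), so let $n\ge4$. Taking $m=2$ and $L=R^{1/n}$, we have $L^2\le R^{1/2}$, and both relations in \eqref{two} are equalities with $\alpha=n-1$. With $\nu$ the normalized length measure on the segment $\Theta_1$, we get from \eqref{height} that
$$s(\Theta_1)\ge\frac12+\frac{n-2}{2n}=1-\frac1n .$$
The strict inequality in (iv) is equivalent to $n^2-2n-4>0$, which holds for $n\ge4$. Now let
$$\Theta_0=\bigcup_{j\ge1}\big\{\theta\in2^{-nj}\Z^n:|\theta|\le2^{-(n-1)j}\big\}.$$
This set is compact. The $j$th set in the union has about $2^{nj}$ points, and all the later ones lie in a ball that can be covered by $O(2^{nj})$ balls of radius $2^{-nj}$. Hence $\mathcal N(\Theta_0,\rho)\simeq\rho^{-1}$, and the Minkowski dimension is one.

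We will verify the hypothesis of Lemma~\ref{glue} for every $\sigma>\sigma_0$, where
$$2\sigma_0=\frac n{n+1}+\frac n{n+2}=1+\frac{n^2-2}{(n+1)(n+2)} .$$
Let $\|f\|_2=1$. There are $O(R^{\frac n{2(n-1)}})$ points $\theta\in\Theta_0$ with $|\theta|>R^{-1/2}$. For each of them, Lemma~\ref{window} with $\beta=0$ and \eqref{k2} give $\|M_{I\{\theta\}}f\|_{L^2(B_1)}^2\lesssim R^{\frac n{n+1}+\varepsilon}$. Since $\frac n{2(n-1)}\le\frac n{n+2}$, their total contribution is $O(R^{2\sigma_0+\varepsilon})$.

For the remaining points, let $Y=I(\Theta_0\cap B_{R^{-1/2}})$. By \eqref{linearized},
\begin{equation}\label{thin}
\mu_Y(B(z,\rho))\lesssim\rho^{n-1}\quad(\rho\ge1/R),\qquad\mu_Y(B(z,R^{-1/2}))\lesssim R^{-n/2}.
\end{equation}
We use the refined estimate of Du and Zhang \cite[Theorem 1.6]{DZ}. Let $1\le\alpha\le n+1$, and let $\mathcal Q$ be a family of lattice unit cubes in a ball of radius $O(R)$ in $\R^{n+1}$. Suppose that every ball of radius $r\ge1$ contains at most $\gamma r^\alpha$ of them, and that every cube of side $R^{1/2}$ contains at most $\lambda$ of them. Then
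\begin{equation}\label{refined}
\sum_{Q\in\mathcal Q}\sup_Q|T_1h|^2\lesssim R^\varepsilon\big(\gamma^2\lambda^nR^\alpha\big)^{\frac2{(n+1)(n+2)}}\|h\|_2^2,\qquad\supp\widehat h\subset B_1 .
\end{equation}
In \cite{DZ} this is stated with $L^2(Q)$ norms, and with the occupied $R^{1/2}$--cubes containing comparable numbers of unit cubes. The form above follows by dyadic pigeonholing and the Sobolev inequality on $Q$, since the derivatives of $T_1h$ are functions of the same type.

Tile $\R^{n+1}$ by cubes of side $1/R$ and, for dyadic $w\lesssim1$, collect those whose $\mu_Y$--measure is comparable to $wR^{1-n}$. By \eqref{thin}, after dilation by $R$ they form a family with $\alpha=n-1$, $\gamma\lesssim w^{-1}$ and $\lambda\lesssim w^{-1}R^{n/2-1}$. Moreover $T_Rf(z/R)=R^{n/2}T_1h(z)$, where $\widehat h=R^{n/2}\widehat f(R\,\cdot)$ has norm one. Thus \eqref{refined} gives
$$\int|T_Rf|^2\,d\mu_Y\lesssim R^{1+\varepsilon}\sum_{w\lesssim1}w\,\big(w^{-n-2}R^{\frac{n^2}2-1}\big)^{\frac2{(n+1)(n+2)}}\lesssim R^{2\sigma_0+\varepsilon},$$
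where the sum converges because the power of $w$ is $\frac{n-1}{n+1}>0$. By \eqref{linearized} and Lemma~\ref{glue}, we have $s(\Theta_0)\le\sigma_0$, as claimed. \hfill$\Box$

\end{document}
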